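\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\LL}{\mathbf{\Lambda}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Ab}{\mathbf{A}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
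\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title{Smooth and symplectic Nielsen realization for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Farb and Looijenga showed that a finite group $G$ of isometries of the K3 lattice is realized by isometries of a Ricci-flat metric exactly when a certain lattice $\Lb_G$ has no $(-2)$-vector, and that for $|G|=2$ the same condition governs realization by diffeomorphisms. We extend the smooth criterion to all $2$-groups, and more generally to all $G$ whose subgroups of odd prime order have the module type of a Nikulin automorphism. We also solve the symplectic realization problem for all finite groups: its answer is that of the complex problem. The main step uses instantons of rank $p$ to exclude the extremal case of the ``Coxeter type'' of Farb and Looijenga. That type does occur on manifolds homeomorphic to K3. The smooth problem with unrestricted odd torsion remains open.
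\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be the smooth manifold underlying a K3 surface and let $\LL=H^2(M;\Z)$, an even unimodular lattice of signature $(3,19)$. The image of $\Diff(M)$ in $\Orth(\LL)$ is the group $\Orth^+(\LL)$ of isometries that preserve the orientation of positive $3$-planes. A finite subgroup $G\subset\Orth^+(\LL)$ \emph{lifts} to $\Diff(M)$ if some subgroup of $\Diff(M)$ maps isomorphically onto it. We study two questions.

\medskip\noindent
{\bf Smooth Nielsen Realization:} Which finite subgroups of $\Orth^+(\LL)$ lift to $\Diff(M)$?

\medskip\noindent
{\bf Symplectic Nielsen Realization:} Which have a lift preserving a symplectic form?

\medskip
Here ``symplectic form'' always means a real one. A \emph{homotopy K3} is a smooth manifold homeomorphic to $M$; we identify its second cohomology with $\LL$.

\subsection{The invariant $\Lb_G$}

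A finite $G\subset\Orth^+(\LL)$ preserves a positive $3$-plane $P\subset\LL_\R$, and the representation $P$ does not depend on the choice. Write $G_0$ for the kernel of $G\to\SO(P)$. Following \cite{FL}, let $\Lb_G$ be the lattice of vectors in $\LL$ orthogonal to the image of every $G$-map $P\to\LL_\R$. It is negative definite, and equals $(\LL^G)^\perp$ when $G=G_0$. A \emph{root} is a vector of square $-2$.

\begin{theorem}[{\bf Farb--Looijenga} {\cite[Theorem 1.2]{FL}}]\label{thm:FL}
$G$ lifts to the isometry group of a Ricci-flat metric if and only if $\Lb_G$ has no roots. It lifts to the automorphism group of a Ricci-flat K\"ahler structure if and only if in addition $P^G\neq0$.
\end{theorem}

For $|G|=2$ they prove that the absence of roots is also necessary for a lift to $\Diff(M)$ \cite[Theorem 1.8]{FL}.

\subsection{Smooth Nielsen Realization}

\begin{definition}[{\bf Nikulin module type}]
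A subgroup $C\subset\Orth^+(\LL)$ of odd prime order $p$ has \emph{Nikulin module type} if $C=C_0$, $p\in\{3,5,7\}$, and
\[
\LL\cong\Z[C]^{\nu}\oplus\Z^{\nu-2}\quad\text{as a $\Z[C]$-module, where }\nu=24/(p+1).
\]
\end{definition}

Automorphisms of odd prime order that fix the holomorphic $2$-form have this property. The displayed condition ignores the intersection form, and it allows $\Lb_C$ to have roots.

\begin{theorem}[{\bf Smooth Nielsen Realization}]\label{thm:smooth}
Let $G\subset\Orth^+(\LL)$ be a finite group all of whose subgroups of odd prime order have Nikulin module type; for example, any finite $2$-group. Then $G$ lifts to $\Diff(M)$ if and only if $\Lb_G$ has no roots. For $2$-groups the ``only if'' holds on every homotopy K3.
\end{theorem}

When $G=G_0$ is not solvable, nothing need be assumed about odd torsion.

\begin{theorem}[{\bf Nonsolvable groups}]\label{thm:nonsolv}
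Let $G\subset\Orth^+(\LL)$ be finite and nonsolvable, with $G=G_0$. Then $G$ lifts to $\Diff(M)$ if and only if $\Lb_G$ has no roots. The ``only if'' holds on every homotopy K3.
\end{theorem}

\begin{corollary}[{\bf Simple groups}]\label{cor:simple}
The nonabelian finite simple groups that act smoothly and effectively on some homotopy K3 are $\mathcal A_5$, $\mathcal A_6$ and $\PSL_2(\F_7)$.
\end{corollary}

\subsection{Symplectic Nielsen Realization}

In the symplectic category the answer is complete.

\begin{theorem}[{\bf Symplectic Nielsen Realization}]\label{thm:symp}
For every finite $G\subset\Orth^+(\LL)$ the following are equivalent.
\begin{enumerate}
\item $G$ has a lift to $\Diff(M)$ that preserves a symplectic form.
\item $\Lb_G$ has no roots and $P^G\ne0$.
\item $G$ has a lift to $\Diff(M)$ that preserves a Ricci-flat K\"ahler structure.
\end{enumerate}
\end{theorem}

By the last part of \cite[Theorem 1.2]{FL}, all these criteria apply equally to finite groups of mapping classes that preserve a component of the Teichm\"uller space of Ricci-flat metrics.

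\subsection{The Coxeter type}

The dichotomy of \cite[Theorem 4.1]{FL} leaves open whether a diffeomorphism of odd prime order $p$ can act as a Coxeter transformation on a lattice $\Lb_G\cong\Ab_{p-1}(-1)^{\nu}$, where $\nu(p+1)\le24$. Farb and Looijenga suspect that it cannot. We confirm this in the case of equality, and show that the answer depends on the smooth structure.

\begin{theorem}[{\bf Coxeter type}]\label{thm:cox}
Let $p\in\{3,5,7\}$.
\begin{enumerate}
\item If $G\subset\Diff(M)$ has order $p$ and Nikulin module type, then $\Lb_G$ has no roots.
\item Some homotopy K3 has a smooth action of a group $G$ of order $p$ and Nikulin module type with $\Lb_G\cong\Ab_{p-1}(-1)^\nu$.
\end{enumerate}
\end{theorem}

\subsection{Concluding remarks}

One would like to remove the hypothesis from Theorem~\ref{thm:smooth}.

\begin{question}
Is $\Lb_G$ free of roots for every finite $G\subset\Orth^+(\LL)$ that lifts to $\Diff(M)$?
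\end{question}

We do not settle this. We have not excluded subgroups of odd prime order that fix $P$ pointwise but have another module type, such as the Coxeter type with $\nu(p+1)<24$. Outside the symplectic category, we also do not treat groups in which an element of odd order acts nontrivially on $P$.

\para{Methods} At the prime $2$ we show that the Dirac index of an invariant root is a single character, and then pass to fixed points in the monopole map. At an odd prime $p$ we use a $4$-dimensional moduli space of rank $p$ instantons, which for a K\"ahler metric is Mukai's dual K3 surface. A group of Coxeter type would act freely on it, and its ends would contribute nothing modulo $p$. This contradicts Mukai's computation of its intersection form. Only compactness is needed for this, and no gluing theorem. Arguments with root systems then lead to general groups.

\para{Relation to other work} Obstructions to realizing mapping classes of order $2$ appear in \cite{BK,FL,Ko,LS}. Baraglia \cite{Ba3} recently constructed cyclic actions on $M$ that preserve no Ricci-flat metric, answering Question 1.13 of \cite{FL}. So a given action need not be isometric; our theorems concern its effect on $\LL$. Bryan \cite{Br} and Liu--Nakamura \cite{LN} constrain the fixed sets of smooth actions of order $2$ and $3$. For symplectic actions, Chen--Kwasik \cite{CK1,CK2} studied the fixed sets and the abstract structure of $G$. Theorem~\ref{thm:symp} determines the action on the lattice, and Corollary~\ref{cor:simple} answers for nonabelian simple groups their question of which groups act smoothly on a homotopy K3; see the survey \cite{Ch}.

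The Euler class argument in \S\ref{sec:two} follows Baraglia \cite{Ba1}, with antilinear lifts as in Kato \cite{Ka} and Konno \cite{Ko}. The analysis in \S\ref{sec:odd} rests on Kronheimer \cite{Kr}. Equivariant instanton moduli spaces were used by Hambleton--Lee \cite{HL}, and counting modulo $p$ in the absence of invariant solutions is an idea of Fang \cite{Fa}.

\section{Diffeomorphisms of $2$-power order}\label{sec:two}

Throughout this section $X$ is a homotopy K3 and $G\subset\Diff(X)$ is a finite $2$-group acting through $\Orth^+(\LL)$. Fix an invariant metric, and take for $P$ the space of self-dual harmonic forms.

\subsection{Fixed sets}

Let $S^\pm$ be the spinor bundles, $D$ the index of the Dirac operator, and $D_E$ the index with coefficients in a bundle $E$. Suppose an isometry $h$ has isolated fixed points, and a lift $\hat h$ to $S^\pm$ and $E$ has traces $t^\pm_x$ on $S^\pm_x$. The Atiyah--Bott formula \cite{AB} reads
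\begin{equation}\label{eq:AB}
\tr(\hat h\mid D_E)=\sum_{x\in X^h}\frac{\tr(\hat h\mid E_x)}{t_x^+-t_x^-}.
\end{equation}
For $E=S^+$ the index is the complexification of $H^0\oplus P$. So if $h$ fixes $P$ pointwise, then
\begin{equation}\label{eq:four}
\sum_{x\in X^h}\frac{t^+_x}{t_x^+-t_x^-}=4.
\end{equation}
Bryan \cite{Br} proved that a smooth involution of a homotopy K3 which fixes $P$ pointwise has exactly eight fixed points.

\begin{lemma}[{\bf Good lifts}]\label{lem:good}
Every $h\in G_0\smallsetminus\{1\}$ has a finite nonempty fixed set, and has a lift which is the identity on $S_x^+$ for all $x\in X^h$. For this lift, $\sum_x(2-t_x^-)^{-1}=2$.
\end{lemma}

\begin{proof}
The set $X^h$ is finite by Bryan's theorem and nonempty by \eqref{eq:four}. The last assertion follows from \eqref{eq:four}. We construct the good lift by induction on the order $n$ of $h$.

Let $\hat h$ be any lift to $S^\pm$. We claim that $t_x^+=\pm2$ for all $x$. If $n=2$, this holds because $dh_x=-1$. If $n>2$, then $\hat h^2$ is plus or minus the good lift of $h^2$. The minus sign would force $t^+_x=0$ for all $x$, contradicting \eqref{eq:four}. This proves the claim, and shows that $\hat h$ has order $n$.

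Now \eqref{eq:four} says $\sum_x|t_x^+-t_x^-|^{-1}=2$. Hence $s=\tr(\hat h\mid D)$ satisfies $|s|\le2$, with equality only if the $t^+_x$ all agree. The Galois conjugates of $s$ are traces of odd powers of $\hat h$, so they obey the same bound.

Let $k_j$ be the multiplicity in $D$ of the eigenvalue $\zeta^j$, where $\zeta=e^{2\pi i/n}$. By induction every power of $\hat h^2$ has trace $2$ on $D$. Thus $k_0+k_{n/2}=2$, and $k_j+k_{j+n/2}=0$ for $0<j<n/2$. Since $D$ is quaternionic, $k_0$ is even. Therefore
\[
s/2=(k_0-1)+\sum_{0<j<n/2}k_j\zeta^j
\]
is a nonzero algebraic integer. Its norm has absolute value at least $1$, so $|s|=2$, and one of $\pm\hat h$ is good.
\end{proof}

In particular, an element of order $4$ in $G_0$ has four fixed points.

\subsection{The stabilizer of a root}

Suppose $\delta$ is a root with $g\delta=\epsilon(g)\delta$ for a character $\epsilon\colon G\to\{\pm1\}$. We also write $\delta$ for the corresponding line bundle, equipped with a connection of harmonic curvature. Let $\hat G$ be the group of isometric lifts of elements $g\in G$ to $S^\pm\otimes\delta$ that respect the connection and Clifford multiplication, and are linear if $\epsilon(g)=1$ and antilinear otherwise. It is an extension of $G$ by $S^1$. It acts on $D_\delta$, which has dimension $2+\delta^2/2=1$. Put $K=G_0\cap\ker\epsilon$, with preimage $\hat K\subset\hat G$.

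\begin{lemma}[{\bf The index of a root}]\label{lem:char}
The virtual representation $D_\delta$ of $\hat K$ is a one-dimensional character.
\end{lemma}

\begin{proof}
It suffices to show that all its traces have absolute value $1$. Let $C\subset K$ be nontrivial and cyclic, lift it to $\hat K$, and let $d_j$ be the multiplicities of its characters in $D_\delta$. By induction on $|C|$, the non-generators, which make up half of $C$, have traces of absolute value $1$. By \eqref{eq:AB} and Lemma~\ref{lem:good}, the generators have traces of absolute value at most $2$. So $\sum d_j^2\le\frac12(1+4)<3$. As $\sum d_j=1$, the sum $\sum d_j^2$ is odd. It therefore equals $1$.
\end{proof}

\begin{proposition}[{\bf Stabilizers of roots}]\label{prop:stab}
Let $\delta$ be a root.
\begin{enumerate}
\item If $h\in G$ and $h\delta=-\delta$, then $h$ acts on $P$ with order exactly $2$.
\item If $G$ fixes $\delta$, then the image of $G$ in $\SO(P)$ is cyclic.
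\end{enumerate}
\end{proposition}

\begin{proof}
In the setting of Lemma~\ref{lem:char}, put $P_\epsilon=P\otimes\epsilon$. We first show that
\begin{equation}\label{eq:w3}
w_3(P_\epsilon)=0\quad\text{in }H^3(G/K;\F_2).
\end{equation}
The monopole map is $\hat G$-equivariant, where $g$ acts on imaginary forms with the extra sign $\epsilon(g)$. Finite-dimensional approximation \cite{BF} by invariant subspaces gives a pointed $\hat G$-map
\[
f\colon S^{V_0\oplus U}\to S^{V_1\oplus U\oplus P_\epsilon}.
\]
Here $S^1$ acts by scalars on $V_i$ and trivially on $U$, we have $V_0-V_1=D_\delta$, and $f|S^U$ is the inclusion.

Let $K'\subset\hat K$ be the kernel of the character $D_\delta$. It is normal in $\hat G$, and $\Gamma=\hat G/K'$ is an extension of $G/K$ by $S^1$. Restricting $f$ to the $K'$-fixed sets gives a $\Gamma$-map of the same form, for which we keep the notation. By Lemma~\ref{lem:char} we still have $\dim_\Cb V_0-\dim_\Cb V_1=1$.

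Let $z=w_2(\det V_0\otimes\det V_1^{-1})$. It restricts to the generator of $H^*(BS^1;\F_2)$, so $H^*(B\Gamma;\F_2)=H^*(G/K;\F_2)[z]$ by Leray--Hirsch. The mod $2$ Euler class $e(V_i)$ is monic in $z$ of degree $\dim_\Cb V_i$. Pulling back the Thom class and restricting to $S^U$ shows that $e(V_0)$ divides $e(V_1)w_3(P_\epsilon)$. Comparing degrees in $z$ gives \eqref{eq:w3}.

For (1), take $G=\langle h\rangle$. If $h$ fixes $P$ pointwise, then $G/K=\Z/2$ acts on $P_\epsilon$ by $-1$. If $h|P$ has order $n\ge4$, then $G/K=\Z/n$, and $P_\epsilon$ is the sum of the sign character and a faithful rotation. In both cases $w_3(P_\epsilon)\ne0$.

For (2), a noncyclic $2$-subgroup of $\SO(3)$ contains $(\Z/2)^2$. Replace $G$ by its preimage. Then $w_3(P)$ is the product of the three nonzero classes in $H^1((\Z/2)^2;\F_2)$, again contradicting \eqref{eq:w3}.
\end{proof}

\section{Diffeomorphisms of odd prime order}\label{sec:odd}

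This section proves Theorem~\ref{thm:cox}. Until \S\ref{sec:exotic} we assume, for a contradiction, that $G\subset\Diff(M)$ has order $p$ and Nikulin module type, and that $\Lb=\Lb_G$ has a root. By \cite[Theorem 4.1]{FL}, $M^G$ consists of $\nu$ points, and $G$ acts on each $T_xM$ through $\SU(2)$, with characters $\chi_x^{\pm1}$. So the lift of $G$ to the spinor bundles acts trivially on each $S^+_x$. For $v\in\Lb_\Q$ write $|v|^2=-v\cdot v$.

\subsection{The choice of a first Chern class}

\begin{lemma}\label{lem:c}
We have $\Lb\cong\Ab_{p-1}(-1)^\nu$. There is a $\lambda\in\LL$ such that $c=\sum_{g\in G}g\lambda$ satisfies:
\begin{enumerate}
\item $c^2/2p$ is a positive integer congruent to $-1$ modulo $p$.
\item If $0<r<p$ and $\eta\in(\LL-\frac rpc)\cap\Lb_\Q$, then $|\eta|^2>2$. In particular $c\notin p\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is part of the dichotomy of \cite{FL}; here is a short proof. Let $g$ generate $G$. The module type gives $\Lb^\vee/\Lb\cong\F_p^\nu$ and $(1-g)\Lb^\vee=\Lb$. If $\delta\in\Lb$ is a root, then $Q=\Z[G]\delta$ is an irreducible root lattice of rank $p-1$, and $(1-g)^{-1}Q\subset\Lb^\vee\cap Q^\vee$. So $p$ divides its determinant, which forces $Q\cong\Ab_{p-1}(-1)$ and $Q^\vee=(1-g)^{-1}Q\subset\Lb^\vee$. Hence $Q$ is an orthogonal summand.

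Thus $\Lb=\Ab_{p-1}(-1)^j\oplus\Lb'$ with $j>0$ and $\Lb'$ free of roots. The isometry $g|\Lb'$ extends to $\LL$ by the identity on $\Lb'^\perp$. If $\Lb'\neq0$, Theorem~\ref{thm:FL} realizes this extension by an automorphism fixing the holomorphic $2$-form. Then $\Lb'$ has rank $\nu(p-1)$ by Nikulin \cite{Ni}, which is too large. So $j=\nu$.

The class $(j_1,\dots,j_\nu)\in\Lb^\vee/\Lb$, with $0\le j_i<p$, has minimal norm $\sum j_i(p-j_i)/p$. For $p=3,5,7$ let $\xi$ be respectively
\[
(1,1,1,1,1,0),\qquad(2,2,2,0),\qquad(1,2,2).
\]
Then $\sum j_i(p-j_i)/2$ equals $5,9,13$, which is $-1$ modulo $p$. Every nonzero multiple of $\xi$ has minimal norm at least $10/3$, $12/5$, $18/7$ respectively.

Choose $\lambda\in\LL$ whose projection $\lambda'=\lambda-c/p\in\Lb^\vee$ represents $\xi$. After adding an invariant vector we have $c^2>0$. Now (1) follows from $c^2/2p=\frac p2\lambda^2+\frac p2|\lambda'|^2$, and (2) from $(\LL-\frac rpc)\cap\Lb_\Q=r\lambda'+\Lb$.
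\end{proof}

\subsection{The perturbed instanton equation}

For a hermitian bundle $F$ of rank $r$ on $M$ put
\[
\kappa(F)=c_1(F)^2/2r-\ch_2(F),\qquad d(F)=4r\kappa(F)-4(r^2-1)\in4\Z.
\]
We consider unitary connections $A$ with fixed determinant, modulo gauge transformations of determinant one. Since $M$ is simply connected, these are the isomorphism classes of projective connections. Write $F_A^0$ for the traceless curvature.

We use the holonomy perturbations of \cite[\S3]{Kr}. One fixes countably many balls $B_\alpha\subset M$ and submersions $q_\alpha\colon S^1\times B_\alpha\to M$ with $q_\alpha(1,x)=x$. There is a Banach space $\Wc$ of sequences $w=(w_\alpha)$ of complex $2$-forms supported in $B_\alpha$, and the equation is
\begin{equation}\label{eq:asd}
(F^0_A)^++V_w(A)=0,\qquad V_w(A)=\sum_\alpha\pi\bigl(w_\alpha^+\otimes\operatorname{Hol}_{q_\alpha}(A)\bigr),
\end{equation}
where $\pi\colon\mathfrak{gl}_r\to\mathfrak{su}_r$ is the orthogonal projection. We need the following facts from \cite{Kr}.
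\begin{description}
\item[(K1)] $V_w(A)$ is smooth in $(w,A)$ and $\|V_w(A)\|_\infty\le\text{const}\cdot\|w\|$. On irreducible connections modulo gauge, \eqref{eq:asd} is Fredholm of index $d(F)$, with orientable determinant line.
\item[(K2)] Uhlenbeck compactness holds for convergent sequences of metrics and perturbations. A subsequence of solutions converges modulo gauge in $L^q_{1,\mathrm{loc}}$, for all $q<\infty$, off a finite set. The limit is a solution with the same $c_1$, and $\kappa$ drops by a positive integer at each point of that set. If the set is empty, the subsequence converges in the moduli space.
\end{description}
We make one restriction, which amounts to passing to a closed subspace of $\Wc$. We use only loops $q_\alpha(\cdot,x)$ that are \emph{products of commutators} of loops at $x$. We take them dense among such loops for each $x$, and we take the collection, and the norm on $\Wc$, to be $G$-invariant. The holonomies then depend only on the projective connection. Consequently each summand of a reducible solution solves \eqref{eq:asd} in its own rank.

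Call $A$ \emph{invariant} if its projective isomorphism class is fixed by $G$. If $A$ is also irreducible, then $G$ acts on the projective bundle preserving $A$. We write $d^G$ for the index of the invariant part of its deformation complex.

\begin{lemma}[{\bf Transversality}]\label{lem:trans}
If $A$ is irreducible, then $w\mapsto V_w(A)$ has $L^2$-dense image. For an invariant metric and generic $w\in\Wc^G$, all noninvariant irreducible solutions are regular, and all invariant irreducible solutions are regular among invariant connections.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_m$ be irreducible and pairwise not projectively isomorphic. The closure $H$ of their joint holonomy group at $x$ is compact and connected, because $\pi_1(M)=1$. So $H$ is generated by its center and $[H,H]$. It follows that the fibers are irreducible and pairwise inequivalent under $[H,H]$. By Burnside's theorem our holonomies span the product of their endomorphism algebras. As $x$ is arbitrary, $w\mapsto(V_w(A_i))_i$ has dense image.

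Apply this to the $p$ translates of a noninvariant $A$, and average $w$ over $G$: already $\Wc^G$ has dense image at $A$. If $A$ is invariant, averaging shows that $\Wc^G$ has dense image in the invariant forms. The Sard--Smale theorem finishes the proof.
\end{proof}

\para{Metrics} Choose an invariant metric $m_0$ whose only rational anti-self-dual classes are those in $\Lb_\Q$. A generic one will do. Indeed, let $\alpha^-$ and $\alpha^+$ be nonzero invariant harmonic forms, anti-self-dual and self-dual. The invariant variation $\alpha^-\otimes\alpha^+$ of the conformal structure then makes $[\alpha^-]$ cease to be anti-self-dual, as in \cite[\S4.3]{DK}.

Next choose a complex structure on $M$ whose rational Picard group is $\Q c$, and a K\"ahler metric $m_1$ with class in $\R c$. No nonzero rational class is anti-self-dual for $m_1$. Since $b^+=3$, we can join $m_0$ to $m_1$ by a path $m_s$ with this property for all $s>0$.

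Let $\Mc_k$ be the moduli space of all solutions of \eqref{eq:asd} with rank $p$, $c_1=c$ and $\kappa=k\in\Z$. Its index is $4(k-p+1)$. The next lemma is the only place where the roots of $\Lb$ are used.

\begin{lemma}[{\bf No reducibles}]\label{lem:red}
There is an $\varepsilon>0$ with the following property. Let $\|w\|<\varepsilon$, and suppose $(m_s,w)$ has no irreducible solution of rank less than $p$ and negative index. Then $\Mc_k$ contains no reducible connection for $k\le p$.
\end{lemma}

\begin{proof}
Suppose a solution splits into irreducible summands $F_i$ of ranks $r_i<p$. The nonzero class $\eta_i=c_1(F_i)-r_ic/p$ is represented by a constant times the trace of $F_A^0$ on $F_i$. This form is bounded in $L^2$ and has self-dual part $O(\varepsilon)$. So $\eta_i$ lies in a fixed finite set. If $\eta_i\notin\Lb_\Q$, its self-dual part is bounded away from zero for $s\in[0,1]$. Hence for small $\varepsilon$ we have $\eta_i\in\Lb_\Q$, and $|\eta_i|^2>2$ by Lemma~\ref{lem:c}.

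By hypothesis $d(F_i)\ge0$, that is, $\kappa(F_i)\ge r_i-1/r_i$; this also holds when $r_i=1$. Therefore
\[
k=\sum_i\Bigl(\kappa(F_i)+\frac{|\eta_i|^2}{2r_i}\Bigr)>\sum_ir_i=p.\qedhere
\]
\end{proof}

\subsection{Invariant solutions}

Fix $w_0\in\Wc^G$ with $\|w_0\|<\varepsilon$, generic in the sense of Lemma~\ref{lem:trans} for all bundles.

\begin{proposition}[{\bf Invariant solutions}]\label{prop:inv}
For $(m_0,w_0)$ the following hold.
\begin{enumerate}
\item $\Mc_p$ consists of regular irreducible solutions, and $G$ acts freely on it.
\item $\Mc_{p-1}$ consists of finitely many invariant irreducible solutions $A_i$. Each lives on a $G$-bundle $E_i$ whose fiber at every fixed point is the regular representation.
\item $\Mc_k$ is empty for $k<p-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trans}, an irreducible solution has $d\ge0$ if it is noninvariant, and $d^G\ge0$ if it is invariant.

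\medskip\noindent\emph{Step 1: The invariant index.}
Let $A$ be invariant and irreducible of rank $r$. At $x\in M^G$ lift the projective action to a representation $\rho_x=\sum_{j\in\Z/p}a_j\chi_x^j$. Define $n_x=(n_j)\in\R^p$ by $\sum n_j=0$ and $n_j-n_{j-1}=a_j-r/p$. For $g\ne1$ and $\zeta=\chi_x(g)$ we have
\begin{equation}\label{eq:rho}
\tr\rho_x(g)=(1-\zeta)\textstyle\sum_jn_j\zeta^j .
\end{equation}
The complexified index of the deformation complex is $-D_{S^+\otimes\mathfrak{sl}(F)}$. By \eqref{eq:AB} and \eqref{eq:four}, $g$ has trace $4-2\sum_x|\tr\rho_x(g)|^2/|1-\chi_x(g)|^2$ on it. Averaging over $G$ gives
\begin{equation}\label{eq:dG}
p\,d^G=d+4(p-1)-2p\sum_x\|n_x\|^2 .
\end{equation}

\medskip\noindent\emph{Step 2: Reducibles and lower levels.}
If $0<r<p$, the entries of $n_x$ are distinct and differ by multiples of $1/p$. So $\|n_x\|^2\ge(p^2-1)/12p$. Since $\nu(p+1)=24$, formula \eqref{eq:dG} gives $p\,d^G\le d$. Thus every irreducible solution of rank less than $p$ has $d\ge0$, and Lemma~\ref{lem:red} excludes reducibles.

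For an invariant point of $\Mc_k$, rescaling a lift of a generator makes the bundle a $G$-bundle, and \eqref{eq:dG} becomes
\[
d^G=4(k-p+1)-2\textstyle\sum_x\|n_x\|^2 .
\]
This proves (3). For $k=p-1$ it forces $n_x=0$ and $d^G=0$. So $\Mc_{p-1}$ is discrete, and it is compact by (K2) and (3). This proves (2).

\medskip\noindent\emph{Step 3: The top level.}
Suppose $\Mc_p$ has an invariant point, on a $G$-bundle $E$. Then $\sum_x\|n_x\|^2\le2$. Each $n_x$ lies in the weight lattice $\Ab_{p-1}^\vee$, and it lies in $\Ab_{p-1}$ exactly when $\det\rho_x$ is trivial. Up to a character, $\det E$ is the $G$-bundle $\bigotimes_gg^*\lambda$, whose fibers over $M^G$ are trivial representations. So $\det\rho_x$ is independent of $x$. If it were nontrivial, we would have $\sum_x\|n_x\|^2\ge\nu(p-1)/p>2$. Hence all $n_x$ vanish, except possibly one of the form $e_i-e_l$.

The dimension of $D_E$ is $2p+\ch_2(E)=p+c^2/2p\equiv-1\pmod p$. So the trace of $g\ne1$ on $D_E$ is $-1$ modulo $1-\zeta$. In particular the $n_x$ do not all vanish. By \eqref{eq:AB} and \eqref{eq:rho} this trace is
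\[
\frac{\zeta^i-\zeta^l}{1-\zeta^{-1}}\equiv i-l\pmod{1-\zeta}.
\]
Therefore $l=i+1$. But then the multiplicity $a_{i+1}=1+n_{i+1}-n_i$ equals $-1$, which is absurd.
\end{proof}

\subsection{A family of moduli spaces and its ends}

Let $G$ act on the closed unit ball $B\subset\Cb^p$ by a faithful scalar character. Consider the equivariant real polynomial maps $w\colon B\to\Wc$ of degree at most $p$ with $w(0)=w_0$. Their values at any given $t\ne0$ are arbitrary. Choose a generic one close to the constant map, and put
\[
\Nc=\{(t,[A]) : t\in B,\ [A]\in\Mc_p(m_0,w(t))\}.
\]
An Uhlenbeck limit of reducibles is reducible, so by Proposition~\ref{prop:inv} there are no reducibles for any $t$ and $k\le p$. For $t\ne0$ and $k<p$ there are no irreducible solutions either, since the parametrized index is at most $2p+4-4p<0$ for $k \le p-1$ once $d$ is computed from its definition: $d=4pk-4(p^2-1)$.

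To fix the bookkeeping, the full index of $\Mc_k$ is
\begin{equation}\label{eq:fullindex}
d=4p(k-p)+4,
\end{equation}
and the number $4(k-p+1)$ attached to $\Mc_k$ above is $(d+4(p-1))/p$, the largest value that \eqref{eq:dG} allows for its \emph{invariant} index. The two agree for $k=p$, and $d<0$ for every $k<p$. In particular noninvariant solutions do not occur at $t=0$ for $k<p$, as was used in Proposition~\ref{prop:inv}.

Thus $\Nc$ is an oriented manifold of dimension $2p+4$, with compact boundary lying over $\partial B$. The group $G$ acts freely on it. Having odd order, $G$ preserves the orientation of the determinant line, and hence that of $\Nc$.

\begin{lemma}[{\bf The ends}]\label{lem:ends}
Outside a compact set, $\Nc$ is a disjoint union of invariant open sets $\Nc_i$, indexed by the $A_i$. Each carries a continuous equivariant map $y\colon\Nc_i\to M$ and an isomorphism of $G$-bundles
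\[
y^*E_i\cong(T\otimes y^*S^+)\oplus U,\qquad\operatorname{rank}T=1 .
\]
\end{lemma}

\begin{proof}
This records the usual gluing parameter; compare \cite[\S8.2]{DK}. By (K2), a divergent sequence in $\Nc$ has a subsequence with $t\to0$ that converges to some $A_i$ off one point, where one unit of $\kappa$ is lost. As $(F_A^0)^+$ is uniformly bounded, rescaling at the scale of concentration gives a nontrivial anti-self-dual limit on $\R^4$. This limit has charge one, so it accounts for all the lost energy. By \cite{AHS} it is the standard $\SU(2)$-instanton plus a trivial summand. Equivariantly for rotations, its fiber at infinity is $S^+\oplus\Cb^{p-2}$.

So far enough out in $\Nc$, each $A$ is near a unique $A_i$ and has a center $y$ and a scale $\ell$, well defined up to errors small compared with $\ell$. An invariant partition of unity makes them continuous and equivariant.

Fix $\sigma$ small and $R$ large. Far enough out, the annulus around $y$ with radii $R\ell/2$ and $2\sigma$ carries arbitrarily little energy. Let $R\ell\le\rho\le\sigma$, and restrict $A$ to the sphere of radius $\rho$ around $y$, rescaled to unit size. By Uhlenbeck's gauge fixing and the $L^q$ elliptic estimate, this restriction is $C^0$-close to the trivial connection in some gauge. Its connection Laplacian therefore has exactly $p$ eigenvalues near zero, separated from the others. Let $W_\rho$ be the span of their eigensections. The spaces $\Pb(W_\rho)$ form a $G$-bundle over the space of pairs $(A,\rho)$. By homotopy invariance, $\Pb(W_\sigma)\cong\Pb(W_{R\ell})$ as $G$-bundles over $\Nc_i$.

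Away from $y$, the connection $A$ is close to the irreducible $A_i$. This identifies $W_\sigma$ with $(E_i)_y$, canonically up to scalars and a small error. Near $y$, it is close to the standard instanton. This identifies $W_{R\ell}$ with $S_y^+\oplus\Cb^{p-2}$, canonically up to a small error and automorphisms of that instanton. Those automorphisms commute with $\SU(S^+_y)$.

We thus have local isomorphisms $\mathfrak{su}(W_\sigma)\to y^*\mathfrak{su}(E_i)$ and local embeddings $y^*\mathfrak{su}(S^+)\to\mathfrak{su}(W_{R\ell})$ that nearly agree on overlaps. Average them with an invariant partition of unity, and project to the nearest point of the compact manifold of such isomorphisms or embeddings. The composite is an equivariant action of $y^*\mathfrak{su}(S^+)$ on $y^*E_i$, fiberwise equivalent to $S^+\oplus\Cb^{p-2}$. Its isotypic decomposition is the required one.
\end{proof}

Let $e$ and $u$ be generators of $H^1(G;\F_p)$ and $H^2(G;\F_p)$.

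\begin{lemma}\label{lem:vanish}
The class $eu^{p-1}$ vanishes in $H^*_G(\Nc_i;\F_p)$.
\end{lemma}

\begin{proof}
The module $H^*_G(M,M^G;\F_p)=H^*(M/G,M^G;\F_p)$ vanishes above degree $4$. So $e$ kills every class in $H^{\ge4}_G(M;\F_p)$ that restricts to zero on $M^G$. This applies to $c_2(S^+)$, and for $k\ge2$ to the difference between $c_k(E_i)$ and $c_k$ of the regular representation. Also $\det E_i\cong\bigotimes_gg^*\lambda$ equivariantly, so $c_1(E_i)$ is a transfer and is killed by $e$.

Put $f(z)=\sum_kc_k(y^*E_i)z^{p-k}$. Since $\prod_{j\in\F_p}(z+ju)=z^p-u^{p-1}z$, Lemma~\ref{lem:ends} gives
\[
e\,(z^p-u^{p-1}z)=e\,f(z)=e\,(z+c_1(T))^2f_1(z)
\]
for some polynomial $f_1$. Differentiate in $z$ and set $z=-c_1(T)$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:cox}(1)}

The lattice $\LL^G$ has rank $2\nu-2>\nu$ and discriminant group $\F_p^\nu$. So it contains a class $a$ with $a^2\not\equiv0\pmod p$. Make $a$ into a $G$-line bundle with invariant connection. With $E$ the bundle defining $\Mc_p$, form the line
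\[
\det D_{E\otimes a}\otimes(\det D_{E\otimes a^{-1}})^{-1}
\]
over the space of connections on $E$. The center $\Z/p$ of the gauge group acts on it with weight $2a\cdot c=2p\,a\cdot\lambda$, hence trivially. So it descends to a $G$-line bundle on the space of irreducible connections modulo gauge. Let $\mu$ be its equivariant first Chern class.

\begin{lemma}\label{lem:mukai}
On a regular fiber of $\partial\Nc\to\partial B$ we have $\int\mu^2=\pm4a^2$.
\end{lemma}

\begin{proof}
First consider $(m_1,0)$, and put $v=(p,c,c^2/2p)$. This Mukai vector is primitive and isotropic. The Picard rank is one and $p\nmid c$, so every slope-semistable sheaf with vector $v$ is slope-stable. It is locally free, since otherwise its double dual would be stable with Mukai square at most $-2p<-2$. By Donaldson's correspondence \cite[Ch.~6]{DK}, $\Mc_p$ is the moduli space of these sheaves. Stable bundles on a K3 surface are unobstructed, so $\Mc_p$ is regular and the lower $\Mc_k$ are empty.

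Mukai \cite{Mu1} proved that $\Mc_p$ is a K3 surface, and that the degree $2$ part of
\[
x\mapsto\bigl(x^\vee\ch(\mathbb E)\sqrt{\operatorname{td}_M}\bigr)/[M]
\]
induces an isometry $v^\perp/v\to H^2(\Mc_p;\Z)$. Here $\ch(\mathbb E)$ is the rational Chern character of a universal bundle, which we normalize so that $c_1(\mathbb E)$ comes from $M$. By the families index theorem, $x=(0,2a,2a\cdot c/p)$ maps to $\pm\mu$. So $\int\mu^2=4a^2$.

Now join the given $w(t)$ to $0$ by a generic path $w_s$ with $\|w_s\|<\varepsilon$. All indices $d(F)$ are multiples of $4$, so for $0<s<1$ the pair $(m_s,w_s)$ has no irreducible solution with $d(F)<0$. By Lemma~\ref{lem:red}, \eqref{eq:fullindex} and (K2), the spaces $\Mc_p(m_s,w_s)$ form a compact oriented cobordism of irreducible connections.
\end{proof}

Cut $\Nc$ along a high regular level $\Sigma$ of a proper invariant function. The quotient by $G$ is a compact oriented cobordism from $\partial\Nc/G$ to $\Sigma/G$. Evaluate $\mu^2eu^{p-1}$ on both ends. On $\Sigma/G$ the result is zero, by Lemma~\ref{lem:vanish}. On the other hand, $eu^{p-1}$ generates the top cohomology of the lens space $\partial B/G$. So by Lemma~\ref{lem:mukai} the value on $\partial\Nc/G$ is a unit times $4a^2$, which is nonzero in $\F_p$. This contradiction proves Theorem~\ref{thm:cox}(1). \qed

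\subsection{The Coxeter type on a homotopy K3}\label{sec:exotic}

\begin{proof}[Proof of Theorem~\ref{thm:cox}(2)]
Take the elliptic K3 surface $Y$ with $\nu$ fibers of each of the types $I_p$ and $I_1$, on which $G$ acts as translation by a $p$-torsion section; see \cite{GS,FL}. Perform a logarithmic transformation of multiplicity $p$ on a smooth fiber, using a $p$-torsion point outside the subgroup generated by that section. The result $X$ is simply connected and has the characteristic numbers of $Y$. Its canonical class is $(p-1)f'$, where $f'$ is the reduced multiple fiber. So $X$ is spin, and is homeomorphic to $M$ by Freedman's theorem.

The regluing is by fiberwise translations, so $G$ acts on $X$, freely on the new fiber. Thus $X$ and $Y$ have the same fixed point data. By the Lefschetz and $G$-signature formulas they have the same representations $H^\pm$. The fixed set is finite, so there are no cyclotomic summands \cite[Proposition 2.4]{Ed}. Hence $G$ has Nikulin module type.

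Let $C$ be a component of an $I_p$-fiber. Then $\sum_ggC=pf'$, so $C-f'$ is a root in $\Lb_G$. The lattice argument of Lemma~\ref{lem:c} identifies $\Lb_G$.
\end{proof}

\section{Completing the proofs of Nielsen realization}

By Theorem~\ref{thm:FL}, it remains in each case to show that $\Lb_G$ has no roots. Suppose it has some. They form a root system with components of type $A$, $D$ or $E$. Throughout this section $R$ is one component, $\h$ its real span, $W$ its Weyl group, $H\subset G$ its stabilizer, and $H_0=H\cap G_0$. The representation induced from $\h$ embeds in $\Lb_G\otimes\R$, so
\begin{equation}\label{eq:hom}
\Hom_H(P,\h)=0 .
\end{equation}

\subsection{Groups acting on root systems}

A vector is \emph{regular} if it is orthogonal to no root. An automorphism $g$ of $R$ fixes a regular vector unless some root is orthogonal to $\h^g$. For an involution, the latter means that $g$ negates a root. A subgroup of $\Aut(R)$ that fixes a regular vector preserves a chamber, so it meets $W$ trivially and fixes the highest root.

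\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item If every element of prime order in $\Gamma\subset\Aut(R)$ fixes a regular vector, then so does $\Gamma$.
\item If a finite cyclic group $C$ acts freely on a nonempty root system, then every faithful character of $C$ occurs in its complex span.
\end{enumerate}
\end{lemma}

Part (2) is known; compare the discussion of $\Z$-regular automorphisms in \cite{RLYG}.

\begin{proof}
(1) We have $\Gamma\cap W=1$, so $\Gamma$ embeds in the symmetry group of the Dynkin diagram. Only $R=D_4$ with $\Gamma\cong\mathcal S_3$ needs attention. There each involution is a diagram symmetry for some chamber, so it fixes a hyperplane. Thus $\dim\h^\Gamma\ge2$, and $\h^\Gamma$ is the fixed plane of an element of order $3$.

(2) By rationality it suffices to find one faithful character. We use induction on $|C|$. Passing to the stabilizer of a component and using Frobenius reciprocity, we may assume the system is irreducible. Write $C=C_q\times C'$ with $C_q$ a nontrivial Sylow subgroup, and let $g\in C_q$ have prime order. Since $g$ fixes no root, it fixes no regular vector. So the roots orthogonal to its fixed space form a nonempty $C$-invariant root system. By induction their span contains a faithful character of $C'$, and $g$ has no eigenvalue $1$ on that span.
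\end{proof}

\subsection{The smooth problem}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Suppose $G$ lifts.

\medskip\noindent\emph{Step 1: Elements of odd order.}
By Theorem~\ref{thm:cox}(1), $\Lb_C$ has no roots for each $C\subset G$ of odd prime order $p$. We claim that no $h\in G$ has order $p^2$. Such an $h$ would act on $\Lb_{\langle h^p\rangle}$, of rank $\nu(p-1)$, with primitive $p^2$-th roots of unity as eigenvalues. So $p\mid\nu$, which forces $p=3$. That lattice, with $h^3$ acting as a cube root of unity $\zeta$, is the Coxeter--Todd lattice of rank $6$ over $\Z[\zeta]$ \cite{GS}. On it $h$ has characteristic polynomial $(z^3-\zeta)^2$, hence determinant $\zeta^2$. But its unitary group is generated by reflections of order $2$ \cite{CS}. This proves the claim.

It follows that all elements of odd order lie in $G_0$. So $G/G_0$ is a $2$-group, cyclic or dihedral. Passing to Sylow $2$-subgroups, we see that both conclusions of Proposition~\ref{prop:stab} hold for all elements and subgroups of $G$.

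It also follows that an element of odd prime order in the image of $H$ in $\Aut(R)$ lifts to an element of the same order, and so fixes a regular vector. By Lemma~\ref{lem:roots}(1), \emph{a subgroup of $H$ in which no element negates a root of $R$ fixes a regular vector}. By Proposition~\ref{prop:stab}(1), this applies to $H_0$.

\medskip\noindent\emph{Step 2: $H$ fixes a regular vector.}
If $H=H_0$ we are done. If $H/H_0\cong(\Z/2)^2$, all its nontrivial characters occur in $P$. Then \eqref{eq:hom} gives $\h^H=\h^{H_0}$.

Otherwise let $H_1/H_0$ be the largest cyclic subgroup of $H/H_0$, and let $z$ be its involution. The irreducible representations of $H/H_0$ with $z=-1$ are Galois conjugate, and one of them occurs in $P_\Cb$. As $\h^{H_0}$ is defined over $\Q$, \eqref{eq:hom} shows that $z$ acts trivially on it. So the preimages of $z$ fix a regular vector and negate no root. The other elements of $H_1$ negate no root by Proposition~\ref{prop:stab}(1). Hence $H_1$ fixes a regular vector. If $H\ne H_1$, the nontrivial character of $H/H_1$ occurs in $P$, on the axis of rotation. So $\h^H=\h^{H_1}$.

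\medskip\noindent\emph{Step 3: The contradiction.}
By Step 2, $H$ fixes a root of $R$. By Proposition~\ref{prop:stab}(2) its image in $\SO(P)$ is cyclic, so $P^H\ne0$. This contradicts \eqref{eq:hom}.

For a $2$-group the argument makes no use of \S\ref{sec:odd}, and so it applies to every homotopy K3.
\end{proof}

\subsection{The symplectic problem}

\begin{proof}[Proof of Theorem~\ref{thm:symp}]
Only $(1)\Rightarrow(2)$ requires proof. Let $G$ preserve $\omega$, and choose an invariant compatible metric. By Taubes \cite{Ta} and the known Seiberg--Witten invariants of $M$, the form $\omega$ induces the standard orientation and has $c_1(\omega)=0$. We have $P=\R[\omega]\oplus P'$, where $G/G_0$ acts faithfully by rotations on the plane $P'$. In particular $P^G\neq 0$ and $G/G_0$ is cyclic.

By a theorem of Chen--Kwasik, a subgroup of $G_0$ of odd prime order has isolated fixed points, at which it acts through $\SU(2)$. It therefore has Nikulin module type; see \cite[Remarks 4.2]{FL}. By Theorem~\ref{thm:smooth}, $\Lb_{G_0}$ has no roots. So some $G_0$-invariant vector is orthogonal to no root of $R$. Its projection to $\h$ is regular and fixed by $H_0$. Hence the root system $R^{H_0}$ is nonempty.

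We claim that $H/H_0$ acts freely on $R^{H_0}$. Suppose $h\notin G_0$ fixes a root $\delta\in R$, and let $C=\langle h\rangle$. Since $P^C=\R[\omega]$, the $C$-equivariant Seiberg--Witten invariant of $S^\pm\otimes\delta$ has two chambers. Since $\dim D_\delta=1$, the wall-crossing formula of \cite{Ba2} reads
\[
SW_C^{\omega}(1)-SW_C^{-\omega}(1)=e(P')\in H^2(C;\Z).
\]
The Euler class $e(P')$ is nonzero, because $C$ rotates $P'$ nontrivially.

On the other hand, $\delta\cdot[\omega]=0$ because $\delta\in\Lb_G$. Taubes \cite{Ta} shows that for a nontrivial line bundle of degree at most zero, the equations with his perturbation by a large multiple of $\omega$ have no solution. That perturbation is $C$-invariant, so $SW_C^\omega$ vanishes for both $\delta$ and $-\delta$. By charge conjugation, both terms on the left vanish. This contradiction proves the claim.

By Lemma~\ref{lem:roots}(2), every faithful character of $H/H_0$ occurs in $\h_\Cb$. One of them occurs in $P'_\Cb$, contradicting \eqref{eq:hom}.
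\end{proof}

\subsection{Nonsolvable groups}

Let $G=G_0\subset\Orth^+(\LL)$ act on a homotopy K3 $X$. By Proposition~\ref{prop:stab}(1), no element negates a root. So by Theorem~\ref{thm:FL} each involution $\tau\in G$ acts on $\LL$ as a Nikulin involution, exchanging two summands $\mathbf E_8(-1)$ \cite{Mo}. In particular $v\cdot\tau v$ is always even, the $(-1)$-eigenspace of $\tau$ has dimension $8$, and $\LL^\tau\cong\mathbf U^3\oplus\mathbf E_8(-2)$.

\begin{lemma}\label{lem:A2}
A $2$-subgroup $S\subset G$ that fixes pointwise a root system of type $A_2$ is cyclic.
\end{lemma}

\begin{proof}
Let $\tau\in S$ be a central involution, and let $\delta$ be a root fixed by $S$. An involutive lift of $\tau$ to the line bundle $\delta$ acts by signs over the eight fixed points. By \eqref{eq:AB} and Lemma~\ref{lem:char}, these signs sum to $\pm4$. So the minority sign marks a pair $Z_\delta\subset X^\tau$, which is $S$-invariant.

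If $\alpha,\beta,\alpha+\beta$ are such roots, then $Z_{\alpha+\beta}$ is the symmetric difference of $Z_\alpha$ and $Z_\beta$. Thus $Z_\beta=\{x,x'\}$ with $x\in Z_\alpha$ and $x'\notin Z_\alpha$, and $S$ fixes both points. Lift $S$ to the bundle $\alpha$ so that it acts trivially over $x'$. It then acts over $x$ by a character sending $\tau$ to $-1$. Every involution of $S$ acts as $-1$ on $T_xX$, so $\tau$ is the only one. Hence that character is faithful.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsolv}]
Here \eqref{eq:hom} says $\h^H=0$. Since no root is negated, $R$ has rank at least $2$, and the image $\bar H\subset\Aut(R)$ meets $W$ in a group of odd order. The kernel of $H\to\bar H$ has cyclic Sylow $2$-subgroups by Lemma~\ref{lem:A2}. By the theorems of Burnside and Feit--Thompson, $H$ is solvable.

Let $k=[G:H]$, let $U$ be the span of the $k$ translates of $R$, and let $N$ be the kernel of the action of $G$ on the set of translates. Then $G/N$ is a nonsolvable transitive group of degree $k$, and $k\dim\h\le19$. So $5\le k\le9$, and $R$ is $A_2$ or $A_3$.

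If $R=A_3$, then $\h^H=0$ forces $|\bar H|=6$. An involution of $\bar H$ then normalizes a $3$-cycle and lies outside $W$. It is therefore $-1$ or minus a transposition, and negates a root. Hence $R=A_2$.

A nontrivial involution of $A_2$ either negates a root or exchanges two roots with product $1$. So the involutions of $H$ fix $R$ pointwise, and by Lemma~\ref{lem:A2} the group $H$ contains no $(\Z/2)^2$. The form on $\LL^\tau$ has rank $6$ modulo $2$, so an involution fixes at most three translates of $R$. Thus $|N|$ is odd, and $H/N$ contains no $(\Z/2)^2$ either.

A nonsolvable transitive group of degree at most $9$ is primitive. By the list of these \cite[Appendix B]{DM}, $G/N$ contains $\PSL_2(\F_q)$ acting on the projective line, with $q=5$ or $7$. Replace $G$ by the preimage of that subgroup.

Suppose $q=7$. A Sylow $2$-subgroup is dihedral of order $8$ and permutes the translates freely. Each of its involutions has an $8$-dimensional $(-1)$-eigenspace in $U$, so the subgroup acts trivially on $U^\perp$, which has dimension $6$. An element of order $4$ then has Lefschetz number $8$. But it has four fixed points.

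Suppose $q=5$, and let $Q=(U\oplus P)^\perp$, of dimension $7$. An involution has a $4$-dimensional $(-1)$-eigenspace in $U$, so it acts nontrivially on $Q$. There is no element of order $25$, since $\varphi(25)>19$. So by lifting two involutions that generate a dihedral group of order $10$, we obtain an element $g\notin N$ of order $5$ inverted by an involution $\tau$. At its fixed points $\tau$ acts as $-1$, so it acts freely on $X^g$, and $\chi(X^g)$ is even.

Now $\chi(X^g)=24-5j$, where $j$ is the number of cyclotomic summands of $g$ in $\LL_\Q$. Two of them lie in $U$, and at most one fits in $Q$. So $j=2$ and $g$ acts trivially on $Q$. The kernel of the action on $Q$ thus surjects onto the simple group $G/N$. It has odd index, so it contains every involution, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
A nonabelian simple group $G$ has an involution, and by Bryan's theorem this acts nontrivially on $\LL$. So $G$ embeds in $\Orth^+(\LL)$. If $G\not\cong\mathcal A_5$, it does not embed in $\SO(3)$, and so $G=G_0$. By Theorems~\ref{thm:nonsolv} and~\ref{thm:FL} it then acts on a K3 surface fixing the holomorphic $2$-form. By Mukai \cite{Mu2}, the nonabelian simple groups that do so are exactly the three listed.
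\end{proof}

\end{document}
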